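\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Dunkl-Laplace transform of the Opdam-Cherednik kernel]
{The Dunkl-Laplace transform of the Opdam-Cherednik kernel: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brennecken and R\"osler on the Dunkl-Laplace transform of the Opdam-Cherednik kernel and the Heckman-Opdam hypergeometric function of type $A$. One integration by parts formula shows that the transform, followed by inversion, multiplies each joint eigenfunction of the Cherednik operators by a constant, and that this constant satisfies the functional equation of a product of gamma functions. Laplace's method then identifies the constant. Neither Jack polynomials nor Carlson's theorem are used, and Macdonald's Conjecture (C) is a special case. We also determine the exact range of convergence for real spectral parameters.
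\end{abstract}

\maketitle

\section{Introduction}

On a symmetric cone, the Laplace transform of a spherical function is the same function at the inverse point, multiplied by a product of gamma functions; see \cite{FK94}. Identities of this kind underlie the theory of hypergeometric functions of matrix argument \cite{Her55, Con63}. When they are written in terms of eigenvalues, the cone enters only through its rank $n$ and one half-integer $k$, so one may ask whether they hold for every $k\geq 0$.

To formulate this question, put $\R_+=\,]0,\infty[$, $\underline s=(s,\ldots,s)\in\C^n$ for $s\in\C$, and
$$\mu_0=k(n-1),\qquad \Delta(x)=x_1\cdots x_n,\qquad \omega(x)=\prod_{i<j}|x_i-x_j|^{2k}.$$
The relevant gamma function is
$$\Gamma_n(\lambda)=d_n\prod_{j=1}^n\Gamma\bigl(\lambda_j-k(j-1)\bigr),\qquad d_n=\prod_{j=1}^n\frac{\Gamma(1+jk)}{\Gamma(1+k)}.$$
Macdonald's Conjecture (C) in \cite{Mac13} states that the Jack polynomials $P_\kappa$ of index $1/k$ satisfy
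\begin{equation}\label{intro_C}
\int_{\R_+^n}J(-z,x)P_\kappa(x)\Delta(x)^{\mu-\mu_0-1}\omega(x)dx
=\Gamma_n(\kappa+\underline\mu)P_\kappa\bigl(\tfrac1z\bigr)\Delta(z)^{-\mu}
\end{equation}
for $\re\mu>\mu_0$, where $J$ is the Bessel function of type $A_{n-1}$. Baker and Forrester \cite{BF97, BF98} approached this formula through Laguerre expansions. They also stated its non-symmetric version, in which the Dunkl kernel $E$ replaces $J$. Sahi and Zhang \cite{SZ07} applied that version, with an appeal to analytic continuation in the spectral parameter, to compute Opdam-Cherednik transforms of Laguerre functions. The convergence theory of the Dunkl-Laplace transform is due to R\"osler \cite{R20}.

Brennecken and R\"osler \cite{BR23} proved \eqref{intro_C} and its non-symmetric version, and extended them to the Opdam-Cherednik kernel $\mathcal G$:
\begin{equation}\label{intro_G}
\int_{\R_+^n}E(-z,x)\,\mathcal G(\lambda,x)\Delta(x)^{\mu-\mu_0-1}\omega(x)dx
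=\Gamma_n(\lambda+\rho+\underline\mu)\,\mathcal G\bigl(\lambda,\tfrac1z\bigr)\Delta(z)^{-\mu}
\end{equation}
for $\re\lambda\geq0$, $\re\mu>\mu_0$ and $\re z>0$, where $\rho_j=\frac k2(2j-n-1)$; see also the thesis \cite{Bre24}. Theirs is the only complete proof of \eqref{intro_G} known to us. It starts from the transform of $\Delta^\mu$ obtained in \cite{R20}, treats the non-symmetric Jack polynomials by induction along the recursion of Knop and Sahi \cite{KS97}, and reaches general $\lambda$ by a multivariate Carlson theorem. The growth condition in that theorem is checked by means of the binomial formula, the positivity of the coefficients and the evaluation formula for Jack polynomials, together with estimates of gamma quotients.

In this paper we prove \eqref{intro_G} for one fixed $\lambda$ at a time. Integration by parts against $E(-z,\cdot)$ shows that the integral, as a function of $1/z$, solves the same eigenvalue problem as $\mathcal G(\lambda,\cdot)\Delta^\mu$. This leaves a constant to be found. The same integration by parts, against $x_1\cdots x_j\,e^{-x_1-\cdots-x_n}$, shows how the constant changes under $\mu\mapsto\mu+1$. After many such shifts and a rescaling, the integral concentrates at the point $\underline 1$, where $\mathcal G(\lambda,\underline1)=1$, and the constant can be read off.

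The argument applies to any joint eigenfunction for which the integral converges absolutely. It therefore gives \eqref{intro_C} and \eqref{intro_G} together. The only integral evaluation it uses is Mehta's, which supplies the numerical factor $d_n$. A short supplement extends \eqref{intro_G} to the range $\re(\lambda_j+\mu)>\mu_0/2$, which is optimal for real parameters.

The individual devices have precedents. Combining a kernel identity with the uniqueness of joint eigenfunctions is a familiar way to obtain integral equations. The closest instance we know is Halln\"as' treatment \cite{Hal24} of a Baxter operator for the hyperbolic Calogero-Moser system, where the kernel is a different one and the constant comes from Harish-Chandra asymptotics. Identities which move operators from one argument of the Dunkl kernel to the other appear in \cite{BF98}, and the adjoints of the Cherednik operators in \cite{Opd95}. Our computation of the constant is modelled on Aomoto's proof of the Selberg integral (\cite{Aom87}, \cite[Chapter 8]{AAR99}). The point here is that his recursion survives the insertion of an arbitrary joint eigenfunction.

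Section \ref{Setting} lists the standard facts we quote and records some elementary identities. Section \ref{Eigen} contains the proof of the transform formula for joint eigenfunctions. In Section \ref{Kernel} we specialize it to the Opdam-Cherednik kernel and to Jack polynomials.

Throughout, $k\geq0$ is fixed and omitted from the notation. Inequalities between vectors, as well as $1/z$ and $e^t$, are meant componentwise, and $\Delta(z)^\mu=\prod_j z_j^\mu$ is formed with principal branches.

\section{Dunkl and Cherednik operators of type A}\label{Setting}

General references for this section are \cite{R03} and \cite{Opd95}. We write $p(x)=x_1+\cdots+x_n$ and $H=\{z\in\C^n:\re z>0\}$. The measure
$$dm(x)=\Delta(x)^{-\mu_0-1}\omega(x)dx$$
on $\R_+^n$ is invariant under the symmetric group $\mathcal S_n$. It is also invariant under dilations, since $\omega$ is homogeneous of degree $n\mu_0$. Mehta's integral \cite[Chapter 8]{AAR99} is
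\begin{equation}\label{Mehta}
\int_{\R^n}e^{-|u|^2/2}\omega(u)du=(2\pi)^{n/2}d_n.
\end{equation}

Let $s_{ij}$ interchange $x_i$ and $x_j$. The Dunkl operators are
$$T_j=\partial_j+k\sum_{i\neq j}\frac{1-s_{ij}}{x_j-x_i},\qquad j=1,\ldots,n.$$
Directly from the definition, $T_j(hf)=(\partial_jh)f+hT_jf$ if $h$ is symmetric, and
\begin{equation}\label{relations}
T_jx_j=x_jT_j+1+k\sum_{i\neq j}s_{ij},\qquad
\sum_jx_jT_j=\sum_jx_j\partial_j+k\sum_{i<j}(1-s_{ij}).
\end{equation}
The $T_j$ are skew-symmetric with respect to $\omega$ (\cite{Dun92}, \cite[Section 2]{R03}):
\begin{equation}\label{skew}
\int_{\R_+^n}(T_jf)\,h\,\omega\,dx=-\int_{\R_+^n}f\,(T_jh)\,\omega\,dx
\qquad\bigl(f\in C_c^\infty(\R_+^n),\ h\in C^\infty(\R_+^n)\bigr).
\end{equation}
This is usually stated on $\R^n$. To reduce to that case, multiply $h$ by a symmetric cutoff function equal to $1$ near the support of $f$.

The Dunkl kernel $E$ is the entire function on $\C^n\times\C^n$ determined by $T_j^xE(z,x)=z_jE(z,x)$ and $E(z,0)=1$. In particular, $E(-\underline1,x)=e^{-p(x)}$. It satisfies $E(z,x)=E(x,z)=E(\sigma z,\sigma x)$ for $\sigma\in\mathcal S_n$, and $E(sz,x)=E(z,sx)$ for $s\in\C$. For real $x$ one has $|E(z,x)|\leq\sqrt{n!}\,\max_\sigma e^{\langle\re z,\sigma x\rangle}$ by \cite[Section 3]{dJ93}. Hence
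\begin{equation}\label{E_bound}
|E(-z,x)|\leq\sqrt{n!}\,e^{-\epsilon p(x)}\qquad(x\in\R_+^n,\ \re z\geq\underline\epsilon).
\end{equation}
The Bessel function is $J(z,x)=\frac1{n!}\sum_\sigma E(\sigma z,x)$. It is symmetric in each argument.

The Cherednik operators, in multiplicative coordinates, are
$$\mathcal D_j=x_jT_j-\mu_0+k\sum_{i>j}s_{ij}.$$
By an \emph{eigenfunction with eigenvalue} $a\in\C^n$ we mean a real-analytic function $g:\R_+^n\to\C$ with $\mathcal D_jg=a_jg$ for all $j$.

Under $x=e^t$, the operators $\mathcal D_j+\mu_0/2$ become the trigonometric Cherednik operators for the positive system $\{e_j-e_i:i<j\}$, whose Weyl vector is $\rho$. By \cite[Theorem 3.15 and Proposition 6.1]{Opd95}, there is for each $\lambda\in\C^n$ an eigenfunction $\mathcal G(\lambda,\cdot)$ with eigenvalue $(\lambda_j-\mu_0/2)_j$ such that
\begin{equation}\label{G_bound}
\mathcal G(\lambda,\underline1)=1,\qquad
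|\mathcal G(\lambda,x)|\leq\sqrt{n!}\,\max_{\sigma\in\mathcal S_n}x^{\sigma(\re\lambda)}.
\end{equation}
This is the Opdam-Cherednik kernel, in the conventions of \cite{BR23}. (Opdam works on the hyperplane $p(t)=0$. One passes to $\R^n$ by projecting $\lambda$ and $t$ orthogonally and multiplying by $e^{p(\lambda)p(t)/n}$.) The Heckman-Opdam hypergeometric function is $\mathcal F(\lambda,x)=\frac1{n!}\sum_\sigma\mathcal G(\lambda,\sigma x)$.

The next lemma is standard. We include the proof for completeness.

\begin{lemma}\label{basic}
Let $g$ be an eigenfunction with eigenvalue $a$.
\begin{enumerate}
\item[\rm(1)] $g$ is homogeneous of degree $p(a)+n\mu_0/2$.
\item[\rm(2)] For $s\in\C$, $\Delta^sg$ is an eigenfunction with eigenvalue $a+\underline s$.
\item[\rm(3)] If $g(\underline1)=0$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{relations}, $\sum_j\mathcal D_j=\sum_jx_j\partial_j-n\mu_0/2$, which gives (1). Part (2) is the product rule.

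For (3), suppose $g\neq0$. Let $q$ be the lowest nonzero homogeneous term in the Taylor series of $u\mapsto g(\underline1+u)$, and let $d\geq1$ be its degree. The operator $T_j$ commutes with translation by $\underline1$ and lowers degrees by one. So the terms of degree $d-1$ in $\mathcal D_jg=a_jg$ give $T_jq=0$ for all $j$. By \eqref{relations}, $\bigl(d+k\sum_{i<j}(1-s_{ij})\bigr)q=0$. This is impossible, because each $1-s_{ij}$ is positive semidefinite for the inner product in which the monomials are orthonormal.
\end{proof}

The adjoint of $\mathcal D_j$ with respect to $m$ will turn out to be
$$A_j=-x_jT_j-k\sum_{i<j}s_{ij}.$$
All the algebra we need is contained in the following three identities.

\begin{lemma}\label{identities}
Let $\iota f(x)=f(1/x)$, and let $f_j(x)=x_1\cdots x_j\,e^{-p(x)}$ for $0\leq j\leq n$. Then for $j=1,\ldots,n$,
\begin{enumerate}
\item[\rm(1)] $\iota\,\mathcal D_j\,\iota=A_j$;
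\item[\rm(2)] $A_j^zE(-z,x)=A_j^xE(-z,x)=z_jx_jE(-z,x)-k\sum_{i<j}E(-z,s_{ij}x)$;
\item[\rm(3)] $A_jf_{j-1}=f_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by $\iota$ fixes $s_{ij}$, changes the sign of $x_j\partial_j$, and turns $\frac{x_j}{x_j-x_i}$ into $1-\frac{x_j}{x_j-x_i}$. Thus $\iota\,x_jT_j\,\iota=-x_jT_j+\mu_0-k\sum_{i\neq j}s_{ij}$, which is the claim.

(2) We have $-z_jT_j^zE(-z,x)=z_jx_jE(-z,x)=-x_jT_j^xE(-z,x)$, and $E(-s_{ij}z,x)=E(-z,s_{ij}x)$.

(3) Put $f=f_{j-1}$. If $i>j$, then $s_{ij}f=f$. If $i<j$, then $s_{ij}f=\frac{x_j}{x_i}f$, so that $\frac{x_j}{x_j-x_i}(1-s_{ij})f=-s_{ij}f$. All reflection terms in $A_jf$ therefore cancel, and $A_jf=-x_j\partial_jf=x_jf$.
\end{proof}

\section{Laplace transform of joint eigenfunctions}\label{Eigen}

Call an eigenfunction $g$ \emph{admissible} if $e^{-p}g\in L^1(m)$. By homogeneity, $e^{-\epsilon p}g\in L^1(m)$ then holds for every $\epsilon>0$. In particular, $\Delta^sg$ is again admissible for $s\geq0$.

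\begin{theorem}\label{main}
Let $g\neq0$ be an admissible eigenfunction with eigenvalue $a$. Then no $a_j$ is a pole of $\Gamma$, the function $g$ extends holomorphically to $H$, and
$$\int_{\R_+^n}E(-z,x)g(x)\,dm(x)=d_n\prod_{j=1}^n\Gamma(a_j)\cdot g\bigl(\tfrac1z\bigr)\qquad(z\in H).$$
The integral converges absolutely.
\end{theorem}

The proof uses the following integration by parts formula twice.

\begin{lemma}\label{parts}
Let $g$ be an eigenfunction with eigenvalue $a$, and let $f\in C^\infty(\R_+^n)$. If $fg$ and $(A_jf)g$ belong to $L^1(m)$, then
$$\int_{\R_+^n}(A_jf)\,g\,dm=a_j\int_{\R_+^n}fg\,dm.$$
\end{lemma}

\begin{proof}
First let $f$ have compact support, and put $h=\Delta^{-\mu_0-1}g$. By \eqref{relations} and Lemma \ref{basic}(2),
$$\Bigl(T_jx_j-k\sum_{i<j}s_{ij}\Bigr)h=(\mathcal D_j+\mu_0+1)h=a_jh.$$
The claim now follows from \eqref{skew} and the symmetry of $\omega$.

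In general, fix $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and put $\chi_r(x)=\prod_i\chi(r^{-1}\log x_i)$. This function is symmetric and has compact support in $\R_+^n$, so
$$A_j(\chi_rf)=\chi_rA_jf-(x_j\partial_j\chi_r)f,\qquad|x_j\partial_j\chi_r|\leq\|\chi'\|_\infty/r.$$
Apply the first case to $\chi_rf$ and let $r\to\infty$, using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}(3) we may assume $g(\underline1)=1$. Denote the integral by $I(z)$. By \eqref{E_bound} it converges absolutely, with an integrable majorant locally uniformly in $z\in H$. Hence $I$ is holomorphic on $H$ and may be differentiated under the integral sign.

\smallskip\noindent
\emph{Step 1: Reduction to $z=\underline1$.}
By \eqref{E_bound} and Lemma \ref{identities}(2), both $E(-z,\cdot)$ and $A_jE(-z,\cdot)$ decay exponentially on $\R_+^n$. So Lemma \ref{parts} applies, and
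$$A_jI(z)=\int_{\R_+^n}A_j^zE(-z,x)\,g(x)\,dm(x)=\int_{\R_+^n}A_j^xE(-z,x)\,g(x)\,dm(x)=a_jI(z).$$
By Lemma \ref{identities}(1), $\iota I$ is an eigenfunction with eigenvalue $a$. Lemma \ref{basic}(3), applied to $\iota I-I(\underline1)g$, gives
\begin{equation}\label{proportional}
I(z)=I(\underline1)\,g\bigl(\tfrac1z\bigr)\qquad(z\in\R_+^n).
\end{equation}

\smallskip\noindent
\emph{Step 2: A recursion.}
For $N\in\N_0$ put
$$M_N=\int_{\R_+^n}e^{-p}\Delta^Ng\,dm,$$
so that $M_0=I(\underline1)$. Apply Lemma \ref{parts} to the admissible eigenfunction $\Delta^Ng$ and to $f=f_{j-1}$. By Lemma \ref{identities}(3),
$$\int_{\R_+^n}f_j\,\Delta^Ng\,dm=(a_j+N)\int_{\R_+^n}f_{j-1}\,\Delta^Ng\,dm\qquad(j=1,\ldots,n).$$
Since $f_0=e^{-p}$ and $f_n=\Delta e^{-p}$, we get $M_{N+1}=M_N\prod_j(a_j+N)$. Therefore
\begin{equation}\label{constant}
M_N\prod_{j=1}^n\frac1{\Gamma(a_j+N)}\quad\text{is independent of }N\in\N_0,
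\end{equation}
where $1/\Gamma$ is regarded as an entire function.

\smallskip\noindent
\emph{Step 3: The limit $N\to\infty$.}
Put $\phi(y)=\prod_iy_ie^{1-y_i}$. The substitution $x=Ny$ and Lemma \ref{basic}(1) give
$$M_N=N^{nN+p(a)+n\mu_0/2}\,e^{-nN}\int_{\R_+^n}\phi^Ng\,dm.$$
Outside the cube $Q=[\frac12,\frac32]^n$ we have $\phi\leq\theta$ for some $\theta<1$. This region thus contributes at most $\theta^{N-1}\int\phi|g|\,dm=O(\theta^N)$ to the last integral.

On $Q$ substitute $y=\underline1+u/\sqrt N$. Then $\omega(y)dy=N^{-n(\mu_0+1)/2}\omega(u)du$. The factor $g(y)\Delta(y)^{-\mu_0-1}$ is bounded on $Q$ and tends to $1$ for fixed $u$. Moreover $\phi(y)^N\to e^{-|u|^2/2}$, and $\phi(y)^N\leq e^{-|u|^2/4}$ because $\log(1+t)-t\leq-t^2/4$ for $|t|\leq\frac12$. By dominated convergence and \eqref{Mehta},
$$N^{n(\mu_0+1)/2}\int_{\R_+^n}\phi^Ng\,dm\longrightarrow\int_{\R^n}e^{-|u|^2/2}\omega(u)du=(2\pi)^{n/2}d_n.$$
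With Stirling's formula, this gives
$$M_N\sim d_n\prod_{j=1}^n\sqrt{2\pi}\,N^{N+a_j-1/2}e^{-N}\sim d_n\prod_{j=1}^n\Gamma(a_j+N).$$

So the constant in \eqref{constant} equals $d_n\neq0$. Taking $N=0$, we see that no $a_j$ is a pole of $\Gamma$ and that $I(\underline1)=d_n\prod_j\Gamma(a_j)\neq0$. By \eqref{proportional}, the function $z\mapsto I(1/z)/I(\underline1)$ is a holomorphic extension of $g$ to $H$, and the theorem follows.
\end{proof}

\section{The Opdam-Cherednik kernel and Macdonald's conjecture}\label{Kernel}

It remains to check admissibility. For $\mathcal G$, part (1) of the next lemma suffices for \eqref{intro_G} in the range stated there. Part (2) serves only to enlarge that range.

\begin{lemma}\label{admissible}
\begin{enumerate}
\item[\rm(1)] If $\re\lambda_j>\mu_0$ for all $j$, then $\mathcal G(\lambda,\cdot)$ is admissible.
\item[\rm(2)] The same holds if $\re\lambda_j>\mu_0/2$ for all $j$. For $\lambda\in\R^n$ this condition is also necessary.
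\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate from \eqref{G_bound}, since $\omega$ is polynomially bounded.

(2) We quote two facts. First, $|\mathcal G(\lambda,x)|\leq\mathcal G(\re\lambda,x)$ on $\R_+^n$ by \cite[Section 3]{Sch08}; for $k=0$ this is trivial, as $\mathcal G(\lambda,x)=x^\lambda$. Second, by Landau's theorem \cite[Chapter II, Theorem 5b]{Wid41}, if the Laplace transform of a positive measure on $[0,\infty[$ has a finite abscissa of convergence, then it is singular at that real point.

By the first fact we may assume $\lambda\in\R^n$, and then $g=\mathcal G(\lambda,\cdot)\geq0$. Put $a_j=\lambda_j-\mu_0/2$. Lemma \ref{basic} gives $\Delta^sg=\mathcal G(\lambda+\underline s,\cdot)$. By (1) and Theorem \ref{main},
$$\int_{\R_+^n}\Delta^se^{-p}g\,dm=d_n\prod_{j=1}^n\Gamma(a_j+s)\qquad\text{for large }\re s.$$
The integral over $\{\Delta\geq1\}$ converges for all $s$ and is entire. The integral over $\{\Delta<1\}$ is the Laplace transform of a positive measure in the variable $-\log\Delta$, and by the last formula it continues holomorphically to $\re s>-\min_ja_j$. Its abscissa of convergence is therefore at most $-\min_ja_j$. If all $a_j>0$, it converges at $s=0$, so $g$ is admissible.

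Conversely, if $g$ is admissible, then so is $\Delta^sg$ for all $s\geq0$. Theorem \ref{main} then excludes $a_j+s=0$, so $a_j>0$.
\end{proof}

\begin{theorem}\label{Cherednik}
Let $\lambda\in\C^n$ and $\mu\in\C$ with $\re(\lambda_j+\mu)>\mu_0/2$ for all $j$. Then $\mathcal G(\lambda,\cdot)$ and $\mathcal F(\lambda,\cdot)$ extend holomorphically to $H$, and for $z\in H$ the following identities hold with absolutely convergent integrals:
\begin{enumerate}
\item[\rm(1)] $\displaystyle\int_{\R_+^n}E(-z,x)\,\mathcal G(\lambda,x)\Delta(x)^{\mu-\mu_0-1}\omega(x)dx=\Gamma_n(\lambda+\rho+\underline\mu)\,\mathcal G\bigl(\lambda,\tfrac1z\bigr)\Delta(z)^{-\mu}$;
\item[\rm(2)] $\displaystyle\int_{\R_+^n}J(-z,x)\,\mathcal F(\lambda,x)\Delta(x)^{\mu-\mu_0-1}\omega(x)dx=\Gamma_n(\lambda+\rho+\underline\mu)\,\mathcal F\bigl(\lambda,\tfrac1z\bigr)\Delta(z)^{-\mu}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 5.3]{BR23}, where $\re\lambda\geq0$ and $\re\mu>\mu_0$. With $\mu=0$ it contains the variant \cite[Corollary 5.4]{BR23} for $\re\lambda\geq\underline{\mu_0}$. (When $\mu_0=0$, that inequality must be read strictly, since the integral does not converge absolutely on the boundary.) The holomorphic extension to $H$ is known from \cite{KO08, Opd95}; here it comes out of the proof.

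\begin{proof}
The eigenfunction $g=\Delta^\mu\mathcal G(\lambda,\cdot)=\mathcal G(\lambda+\underline\mu,\cdot)$ is admissible by Lemma \ref{admissible}, and its eigenvalue is given by $a_j=\lambda_j+\mu-\mu_0/2$. Since $\rho_j-k(j-1)=-\mu_0/2$, we have $d_n\prod_j\Gamma(a_j)=\Gamma_n(\lambda+\rho+\underline\mu)$. So (1) is Theorem \ref{main}.

For (2), replace $z$ by $\sigma z$ in (1) and average over $\sigma\in\mathcal S_n$. This turns $E$ into $J$ on the left and $\mathcal G$ into $\mathcal F$ on the right. As $J(-z,\cdot)\Delta^\mu dm$ is symmetric, $\mathcal G$ may be replaced by $\mathcal F$ under the integral as well.
\end{proof}

We turn to the Jack polynomials of index $1/k$; see \cite{KS97} and \cite[Chapter 12]{For10}. For $\eta\in\N_0^n$, let $\eta_+$ be the partition obtained by sorting $\eta$. The non-symmetric Jack polynomial $E_\eta$ is by definition an eigenfunction, with eigenvalue
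$$\overline\eta_j=\eta_j-k\,\#\{i<j:\eta_i\geq\eta_j\}-k\,\#\{i>j:\eta_i>\eta_j\}.$$
The symmetric Jack polynomial $P_\kappa$ is a linear combination of the $E_\eta$ with $\eta_+=\kappa$. We recover \cite[Theorem 3.5]{BR23}, whose second part is Conjecture (C).

\begin{corollary}\label{Jack}
Let $\re\mu>\mu_0$ and $z\in H$. Then for all $\eta\in\N_0^n$ and all partitions $\kappa$ with at most $n$ parts,
\begin{enumerate}
\item[\rm(1)] $\displaystyle\int_{\R_+^n}E(-z,x)E_\eta(x)\Delta(x)^{\mu-\mu_0-1}\omega(x)dx=\Gamma_n(\eta_++\underline\mu)E_\eta\bigl(\tfrac1z\bigr)\Delta(z)^{-\mu}$;
\item[\rm(2)] $\displaystyle\int_{\R_+^n}J(-z,x)P_\kappa(x)\Delta(x)^{\mu-\mu_0-1}\omega(x)dx=\Gamma_n(\kappa+\underline\mu)P_\kappa\bigl(\tfrac1z\bigr)\Delta(z)^{-\mu}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The eigenfunction $\Delta^\mu E_\eta$ has eigenvalue $\overline\eta+\underline\mu$. It is admissible because $E_\eta$ is a polynomial and $\re\mu>\mu_0$. Sort the entries of $\eta$ decreasingly, breaking ties by position. If $\eta_j$ lands in place $r$, then $\overline\eta_j=(\eta_+)_r-k(r-1)$. Hence $d_n\prod_j\Gamma(\overline\eta_j+\mu)=\Gamma_n(\eta_++\underline\mu)$, and (1) is Theorem \ref{main}. By linearity, (1) also holds with $P_\kappa$ and $\kappa$ in place of $E_\eta$ and $\eta_+$. Averaging over the permutations of $z$ gives (2).
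\end{proof}

\begin{remark}
The operator identity \cite[Theorem 3.3]{BR23}, on which the earlier proof rests, is now a consequence. Apply $E_\eta(-T)$ to the case $\eta=0$ of Corollary \ref{Jack}(1) and compare with the general case. This gives
$$\Delta(z)^{\mu}\,E_\eta(-T)\Delta(z)^{-\mu}=\frac{\Gamma_n(\eta_++\underline\mu)}{\Gamma_n(\underline\mu)}\,E_\eta\bigl(\tfrac1z\bigr).$$
Both sides are polynomials in $\mu$ and Laurent polynomials in $z$, so the restrictions on $\mu$ and $z$ can be dropped.
\end{remark}

\begin{thebibliography}{AAR99}
\bibitem[AAR99]{AAR99} G.E. Andrews, R. Askey, R. Roy, Special Functions. Cambridge University Press, Cambridge, 1999.
\bibitem[A87]{Aom87} K. Aomoto, Jacobi polynomials associated with Selberg integrals. \emph{SIAM J. Math. Anal.} 18 (1987), 545--549.
\bibitem[BF97]{BF97} T.H. Baker, P.J. Forrester, The Calogero-Sutherland model and generalized classical polynomials. \emph{Commun. Math. Phys.} 188 (1997), 175--216.
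\bibitem[BF98]{BF98} T.H. Baker, P.J. Forrester, Non-symmetric Jack polynomials and integral kernels. \emph{Duke Math. J.} 95 (1998), 1--50.
\bibitem[B24]{Bre24} D. Brennecken, Contributions to Dunkl Theory. Dissertation, Universit\"at Paderborn, 2024.
\bibitem[BR23]{BR23} D. Brennecken, M. R\"osler, The Dunkl-Laplace transform and Macdonald's hypergeometric series. \emph{Trans. Amer. Math. Soc.} 376 (2023), 2419--2447. Statement numbers refer to arXiv:2202.12164.
\bibitem[C63]{Con63} A.G. Constantine, Some non-central distribution problems in multivariate analysis. \emph{Ann. Math. Statist.} 34 (1963), 1270--1285.
\bibitem[D92]{Dun92} C.F. Dunkl, Hankel transforms associated to finite reflection groups. \emph{Contemp. Math.} 138 (1992), 123--138.
\bibitem[FK94]{FK94} J. Faraut, A. Kor\'anyi, Analysis on Symmetric Cones. Clarendon Press, Oxford, 1994.
\bibitem[F10]{For10} P.J. Forrester, Log-Gases and Random Matrices. Princeton University Press, Princeton, 2010.
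\bibitem[Ha24]{Hal24} M. Halln\"as, Baxter $Q$-operator for the hyperbolic Calogero-Moser system. \emph{J. Phys. A} 57 (2024), 225203.
\bibitem[He55]{Her55} C.S. Herz, Bessel functions of matrix argument. \emph{Ann. Math.} 61 (1955), 474--523.
\bibitem[dJ93]{dJ93} M. de Jeu, The Dunkl transform. \emph{Invent. Math.} 113 (1993), 147--162.
\bibitem[KS97]{KS97} F. Knop, S. Sahi, A recursion and a combinatorial formula for Jack polynomials. \emph{Invent. Math.} 128 (1997), 9--22.
\bibitem[KO08]{KO08} B. Kr\"otz, E. Opdam, Analysis on the crown domain. \emph{Geom. Funct. Anal.} 18 (2008), 1326--1421.
\bibitem[M13]{Mac13} I.G. Macdonald, Hypergeometric functions I. arXiv:1309.4568.
\bibitem[O95]{Opd95} E.M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras. \emph{Acta Math.} 175 (1995), 75--121.
\bibitem[R03]{R03} M. R\"osler, Dunkl operators: Theory and applications. In: Lecture Notes in Math. 1817, Springer, 2003, 93--135.
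\bibitem[R20]{R20} M. R\"osler, Riesz distributions and Laplace transform in the Dunkl setting of type A. \emph{J. Funct. Anal.} 278 (2020), 108506.
\bibitem[SZ07]{SZ07} S. Sahi, G. Zhang, Biorthogonal expansion of non-symmetric Jack functions. \emph{SIGMA} 3 (2007), Paper 106.
\bibitem[Sch08]{Sch08} B. Schapira, Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel. \emph{Geom. Funct. Anal.} 18 (2008), 222--250.
\bibitem[W41]{Wid41} D.V. Widder, The Laplace Transform. Princeton University Press, Princeton, 1941.
\end{thebibliography}

\end{document}
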